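\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.0in]{geometry}
\usepackage{cite}
\allowdisplaybreaks
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nt}{N_{\mathrm{t}}}
\newcommand{\Nr}{N_{\mathrm{r}}}
\newcommand{\Hm}{\mathsf{H}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Lg}{Lg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the Universality of Parallel Broadcast Channels Under Partial CSIT:
Beyond the Bounded Density Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known tight converses for multi-antenna broadcast channels with partial channel state
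information at the transmitter (CSIT) require the channel error to have a bounded density.
This fails when a large array sees a few propagation paths, since the error then lies on a
low-dimensional set known to the transmitter.
We prove that, for two broad classes of such errors, this structure gives no gain in degrees
of freedom (DoF).
Suppose that a user with $\Nr$ antennas has an error made of at least $2\Nr$ paths with unknown
gains and angles, or that a single-antenna user has an error depending analytically on unknown
parameters (holomorphically, for complex channels).
Then, under memoryless fading, the entire capacity region of the $K$-user, $M$-subchannel
broadcast channel is within $O((\log\log P)^2)$ bits of the region with Gaussian errors, where
$P$ is the transmit power.
This holds for any number of transmit antennas, any link strengths and any CSIT pattern.
The threshold $2\Nr$ is exact, and in the analytic case one unknown scalar is enough.
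The proof rests on an entropy inequality for projections along a curve, for which we give a
self-contained argument.
For single-antenna users, we deduce the two-user capacity region within the same gap, a necessary
and sufficient condition for the collapse of the DoF, and the equivalence of separability and
total order without a density assumption on the channel vectors.
\end{abstract}

\section{Introduction}
The gains promised by multi-antenna transmission depend on what the transmitter knows about the
channel. A theory of imperfect channel state information at the transmitter (CSIT) must therefore
choose a law for what the transmitter does not know, and its conclusions are useful to the extent
that they survive a change of this law. They do not always survive. In the two-user
multiple-input-single-output (MISO) broadcast channel (BC) with one perfectly known user,
$3/2$ degrees of freedom (DoF) are achievable if the other channel takes finitely many generic
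values \cite{Gou2011,MaddahAli2010}. Only one DoF is achievable if it has a bounded density
\cite{Davoodi2016}. This paper is concerned with the models between these two extremes.

\subsection{Partial CSIT and the Bounded Density Assumption}
The collapse to one DoF was conjectured by Lapidoth, Shamai and Wigger \cite{Lapidoth2005} and
proved by Davoodi and Jafar with the aligned image sets (AIS) argument \cite{Davoodi2016}.
When the error variance of user $k$ decays as $P^{-\alpha_k}$, AIS bounds are met by
rate-splitting \cite{Yang2013}, and this determines the $K$-user DoF region \cite{Piovano2017}.
Later work treats unequal link strengths \cite{Davoodi2018} and multi-antenna receivers
\cite{Davoodi2020}.

With several subchannels, coding across them can help \cite{Tandon2013,Hao2013,Rassouli2016}.
Joudeh and Clerckx \cite{Joudeh2019} determined exactly when it does not. Separate coding achieves
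the DoF region if and only if all subchannels rank the users' CSIT qualities in the same way.

The converses in this line of work depend on one hypothesis: given the CSIT, the unknown
coefficients have a bounded joint density. The hypothesis enters at the central step of AIS.
To bound the probability that two codewords give the same output, one fixes all coefficients
but one and lets the remaining coefficient vary.

\subsection{Low-Dimensional Channel Uncertainty}
This step is unavailable in geometric channel models, which are standard for large arrays and
millimetre-wave systems \cite{Sayeed2002,Heath2016}. Consider a single-antenna user whose channel
estimate misses two weak paths, so that the error is a multiple of
\begin{equation}
\label{eq:two_paths}
\beta_1\mathbf{a}(\theta_1)+\beta_2\mathbf{a}(\theta_2),\qquad
\mathbf{a}(\theta)=\big(1,e^{\ii\theta},\ldots,e^{\ii(\Nt-1)\theta}\big).
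\end{equation}
It has six real parameters for every number $\Nt$ of transmit antennas, and hence has no density
once $\Nt\geq4$.

The estimate behind AIS can indeed fail in low-dimensional models. For the channel
$(1,\theta,\theta^2)$ with $\theta$ uniform on $[-1,1]$, two inputs differing by $(0,0,A)$ give
outputs within unit distance with probability $A^{-1/2}$, whereas AIS needs probability
$O(A^{-1})$. One may then ask whether a transmitter can exploit the algebraic structure of the
uncertainty to align interference, as it does with finitely many states. If it could, the limits
listed above would not apply to such channels.

\subsection{Overview of Contribution and Organization}
The main result, Theorem \ref{th:universality}, is a universality theorem. For analytic errors,
and for multipath errors with at least twice as many paths as receive antennas, the capacity
region is that of Gaussian errors to within $O((\log\log P)^2)$ bits. The theorem compares codes
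directly, so it also applies where neither region is known. Theorem \ref{th:threshold} shows that
the required number of paths cannot be lowered.
For single-antenna users, Theorem \ref{th:rates} gives a $K$-user outer bound that is tight for
two users, and Theorem \ref{th:separability} extends the separability theorem of
\cite{Joudeh2019} to all the laws considered here.

The main step is an entropy inequality, proved in Section \ref{sec:inequality}.
It says that a random linear form drawn from an analytic family that spans the space retains
almost as much entropy as any fixed linear form. Its closest relatives are in geometric measure
theory. These are Wolff's Kakeya theorem for circles \cite{Wolff1997}, the restricted projection
theorems of K\"aenm\"aki, Orponen and Venieri \cite{KOV}, Pramanik, Yang and Zahl \cite{PYZ}, and
Gan, Guo and Wang \cite{GGW}, and Zahl's maximal estimates for plane curves \cite{Zahl}; see also
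\cite{CSWZ}. Over the reals, and with an error term $o(\log P)$, the inequality is in substance an
entropy version of those results, and we claim no novelty for that qualitative statement.
The proof given here does not use them, works over both the real and the complex numbers, and
gives the stated gap. It combines the planar $L^2$ argument of Kaufman \cite{Kaufman1968} and
C\'ordoba \cite{Cordoba1977}, Wolff's idea of studying all curves that meet a given one
\cite{Wolff1995}, and the decomposition of entropy into scales, as in \cite{Hochman2012}.

Section \ref{sec:universality} derives universality by replacing one path at a time.
Section \ref{sec:threshold} proves that the threshold is exact, using asymmetric complex
signalling in the spirit of \cite{Cadambe2010}. Section \ref{sec:miso} proves the results for
single-antenna users. Sparse channels have recently been studied from a DoF viewpoint in
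\cite{Xiong2026}, for a link without prior channel knowledge. Here the receivers know their
channels, and the obstacle is interference.

\subsection{Notation}
We write $\F$ for $\R$ or $\C$, and $\kappa\in\{1,2\}$ for its real dimension. Entropies are in
nats, and
\[
\Lg x\triangleq\tfrac{\kappa}{2}\ln x,\qquad \Gamma(Q)\triangleq\big(\ln\ln(Q+16)\big)^2 .
\]
On $[0,\infty)$, the function $\Gamma$ is increasing, concave and at least $1$, and
$\Gamma(cQ)\leq\Gamma(Q)+\ln c$ for $c\geq1$. The symbol $\|\cdot\|$ denotes the Euclidean or
operator norm, and $\langle K\rangle\triangleq\{1,\ldots,K\}$. For $x\in\F^D$, we set
$[x]_j\triangleq\lfloor2^{-j}x\rfloor$, with the floor taken in each real coordinate. The sets on
which $[\cdot]_j$ takes a given value are the \emph{$j$-cells}; they are cubes of side $2^j$.
A \emph{box} is a product of compact real intervals of positive length. The letter $C$ denotes
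constants that may change between occurrences. They never depend on the power, the blocklength or
the input distribution.

\section{System Model and Preliminaries}
\label{sec:model}
A transmitter with $\Nt$ antennas serves $K$ users, each with $\Nr$ antennas, over $M$ subchannels.
No relation between these numbers is assumed. At time $t$, user $k$ receives
\begin{equation}
\label{eq:channel}
Y_k^{[m]}(t)=\mathbf{G}_k^{[m]}(t)\,\mathbf{x}^{[m]}(t)+Z_k^{[m]}(t),\qquad m\in\langle M\rangle .
\end{equation}
All quantities have entries in $\F$, and the noise is i.i.d.\ standard Gaussian. A code of length
$n$ must satisfy $\frac{1}{nM}\sum_{t,m}\E\|\mathbf{x}^{[m]}(t)\|^2\leq P$, and we take $P\geq16$.

\subsection{Partial CSIT}
The channel matrices have the form
\begin{equation}
\label{eq:csit}
\mathbf{G}_k^{[m]}(t)=\hat{\mathbf{G}}_k^{[m]}+\Phi_k^{[m]}(t)\,\mathbf{B}_k^{[m]} .
\end{equation}
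The estimate $\hat{\mathbf{G}}_k^{[m]}\in\F^{\Nr\times\Nt}$ and the matrix
$\mathbf{B}_k^{[m]}\in\F^{D\times\Nt}$ are known everywhere. They may depend on $P$ in any way,
provided their norms are at most $P^{c_0}$ for a fixed $c_0$. They describe link strengths, CSIT
qualities and transmit correlation. The usual quality parameter $\alpha_k^{[m]}$ corresponds to
$\mathbf{B}_k^{[m]}=P^{-\alpha_k^{[m]}/2}\mathbf{I}$.

For each $k$, the matrices $\Phi_k^{[m]}(t)\in\F^{\Nr\times D}$ are independent across $(m,t)$, and
independent of the messages and the noise. Their laws, and the size $D$, may depend on $(k,m)$
but not on $t$ or $P$. User $k$ knows their realizations. The transmitter knows only their laws.

\subsection{Uncertainty Laws}
A function is \emph{$\F$-analytic} on a box $\Theta\subset\F^p$ if, on a neighbourhood of $\Theta$,
it is real-valued and real-analytic ($\F=\R$) or holomorphic ($\F=\C$). A random variable
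$\beta\in\F$ is a \emph{regular gain} if it has a density bounded by $C(1+|\beta|)^{-5}$. Gaussian
variables are regular gains, and so are bounded variables with bounded densities.

\begin{definition}
\label{def:laws}
We consider three kinds of law for $\Phi$.
\begin{enumerate}
\item \emph{Rayleigh.} The entries of $\Phi$ are i.i.d.\ standard Gaussian.
\item \emph{Analytic.} Here $\Nr=1$ and $\Phi=(\phi_1(\theta),\ldots,\phi_D(\theta))$, where
$\theta$ has a bounded density on a box $\Theta\subset\F^p$, $p\geq1$. The functions
$1,\phi_1,\ldots,\phi_D$ are $\F$-analytic and linearly independent on $\Theta$.
\item \emph{$L$-path.} Here $\F=\C$ and
\begin{equation}
\label{eq:paths}
\Phi=\sum_{l=1}^{L}\beta_l\,\mathbf{b}_l\,\mathbf{a}(\theta_l).
\end{equation}
The gains $\beta_l$ are regular, and the angles $\theta_l$ have bounded densities on a box in
$\R^p$. The $D$ entries of the row vector $\mathbf{a}$ are complex-valued real-analytic functions
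on this box, linearly independent over $\C$. The receive vectors $\mathbf{b}_l\in\C^{\Nr}$ have
unit norm, and the Gram determinant of any $\min\{L,\Nr\}$ of them has an integrable logarithm.
The gains, the angles and the tuple $(\mathbf{b}_1,\ldots,\mathbf{b}_L)$ are mutually independent.
\end{enumerate}
A law is \emph{admissible} if it is Rayleigh, analytic, or $L$-path with $L\geq2\Nr$.
\end{definition}

The $L$-path conditions hold for uniform linear arrays at both ends, with independent angles
having bounded densities on arbitrarily narrow sectors. In particular, \eqref{eq:two_paths} is
admissible.

\subsection{Messages, Capacity and DoF}
Each user has one independent message. The capacity region $\mathcal{C}(P)$ is defined with
vanishing average error probability, and rates are measured per use of all $M$ subchannels.
The DoF region $\mathcal{D}$ is the closure of the set of limits of
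$(R_1(P),\ldots,R_K(P))/(M\Lg P)$, over rate tuples in $\mathcal{C}(P)$. When link strengths scale
with $P$, this is the generalized DoF region. Let $\mathcal{D}^{[m]}$ be the DoF region of
subchannel $m$ used alone. As in \cite{Joudeh2019}, the channel is \emph{separable} if
$\mathcal{D}=\frac1M(\mathcal{D}^{[1]}\oplus\cdots\oplus\mathcal{D}^{[M]})$, where $\oplus$ is the
Minkowski sum.

\subsection{Elementary Entropy Bounds}
Below, $Z$ is always independent of all other variables and has i.i.d.\ Gaussian real coordinates
of a fixed variance. For $U,U'\in\F$ with finite variances and any dependence, and for $|c|\geq1$,
\begin{align}
\label{eq:E1}
&\big|h(U+Z)-H([U]_0)\big|\leq C,\\
\label{eq:E2}
&0\leq h(cU+Z)-h(U+Z)\leq\kappa\ln|c|,\\
\label{eq:E3}
&h(U+U'+Z)\leq h(U+Z)+\Lg\big(1+\E|U'|^2\big)+C .
\end{align}
Indeed, \eqref{eq:E1} holds because $I(U;U+Z\mid[U]_0)$ and $H([U]_0\mid U+Z)$ are bounded.
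For \eqref{eq:E2}, replacing $Z$ by $Z/c$ increases the mutual information and decreases the output
entropy. The same argument applies to vectors, with $\kappa\ln|c|$ per entry. Finally,
\eqref{eq:E3} follows from \eqref{eq:E1}, since $[U]_0$ and $[U']_0$ determine $[U+U']_0$ up to
$2^\kappa$ choices.

\section{Main Results and Insights}
\label{sec:results}
In this section, $C$ may depend on $K,M,\Nt,\Nr,c_0$ and the uncertainty laws. It does not
otherwise depend on the matrices $\hat{\mathbf{G}}_k^{[m]}$ and $\mathbf{B}_k^{[m]}$.

\subsection{Universality}
\begin{theorem}
\label{th:universality}
Consider two channels \eqref{eq:channel}--\eqref{eq:csit} with the same matrices
$\hat{\mathbf{G}}_k^{[m]},\mathbf{B}_k^{[m]}$ and with any admissible uncertainty laws. Their
capacity regions $\mathcal{C}(P)$ and $\mathcal{C}'(P)$ satisfy
\begin{equation}
(R_k)_{k}\in\mathcal{C}(P)\ \Longrightarrow\
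\Big(\big(R_k-C(\ln\ln P)^2\big)^+\Big)_{k}\in\mathcal{C}'(P).
\end{equation}
In particular, every choice of admissible laws gives the same DoF region as the Rayleigh law.
\end{theorem}

\begin{theorem}
\label{th:threshold}
Let $\F=\C$, $\Nt\geq2\Nr$, $K=2$ and $M=1$. Let $\mathbf{G}_1=[\,\mathbf{I}_{\Nr}\ \ \mathbf{0}\,]$,
and let $\mathbf{G}_2=\Phi$ have an $L$-path law with the array response $\mathbf{a}$ in
\eqref{eq:two_paths}. If $L\geq2\Nr$, the sum-DoF is $\Nr$, as it is for Rayleigh $\Phi$.
If $1\leq L<2\Nr$, the pair
\begin{equation}
\label{eq:pair}
(d_1,d_2)=\big(\Nr,\ \min\{L,\Nr\}-L/2\big)
\end{equation}
is achievable, and the sum-DoF exceeds $\Nr$.
\end{theorem}

These theorems are proved in Sections \ref{sec:universality} and \ref{sec:threshold}.
We make three observations.
\begin{enumerate}
\item \textbf{The meaning of rich scattering:} A channel needs $\Nr$ paths to have full rank, and a
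number of paths growing with $\Nt$ to have a density. The number needed to share all the DoF limits
of Rayleigh errors is $2\Nr$, for every $\Nt\geq2\Nr$. For a single-antenna user, two unresolved
paths are as harmful as independent errors on all antennas.
\item \textbf{Only the mean and covariance matter:} Let a channel vector be any $\F$-analytic
function of $\theta$. Choosing coordinates on its affine hull puts it in the form \eqref{eq:csit},
with $\Phi$ analytic, of zero mean and identity covariance. By Theorem \ref{th:universality}, it may
be replaced by a Gaussian vector with the same mean and covariance. The number of unknown
parameters has no effect on the DoF.
\item \textbf{Scope:} The comparison is at high power for a fixed array, so it does not conflict
with gains obtained from angular separation as the array grows \cite{Adhikary2013}. Independence
of the errors across time and subchannels is assumed throughout. We do not claim that the order of
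the gap is optimal.
\end{enumerate}

\subsection{Rate Bounds for Single-Antenna Users}
Let $\Nr=1$. For each subchannel, suppressing the index $m$, define
\begin{equation}
\label{eq:defs}
\bar{\mathbf{B}}_k\triangleq\begin{bmatrix}\hat{\mathbf{G}}_k\\ \mathbf{B}_k\end{bmatrix},\qquad
\gamma_k\triangleq\Lg\big(1+P\|\bar{\mathbf{B}}_k\|^2\big),\qquad
\delta_{jk}\triangleq\max_{\|\mathbf{v}\|\leq1}
\Lg\frac{1+P\|\bar{\mathbf{B}}_j\mathbf{v}\|^2}{1+P\|\bar{\mathbf{B}}_k\mathbf{v}\|^2}.
\end{equation}
Thus $\delta_{jk}$ is the largest advantage that one beam can give user $j$ over user $k$.
Let $\bar\gamma_k$ and $\bar\delta_{jk}$ denote the sums of these quantities over the subchannels.

\begin{theorem}
\label{th:rates}
Let $\Nr=1$ and let the laws be admissible. For every list of distinct users $k_1,\ldots,k_s$, all
achievable rates satisfy
\begin{equation}
\label{eq:chain}
\sum_{i=1}^{s}R_{k_i}\leq\bar\gamma_{k_1}+\sum_{i=2}^{s}\bar\delta_{k_ik_{i-1}}+C(\ln\ln P)^2 .
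\end{equation}
For $K=2$, the capacity region is within $C(\ln\ln P)^2$ per user of
\begin{equation}
\label{eq:two_user}
\Big\{(R_1,R_2)\in\R_+^2:\ R_1\leq\bar\gamma_1,\ R_2\leq\bar\gamma_2,\
R_1+R_2\leq\min\{\bar\gamma_1+\bar\delta_{21},\ \bar\gamma_2+\bar\delta_{12}\}\Big\},
\end{equation}
and rate-splitting achieves it within this gap.
\end{theorem}

\begin{enumerate}
\item \textbf{When the DoF collapse:} Suppose that the matrices $\bar{\mathbf{B}}_k^{[m]}$ are
nonzero and do not depend on $P$. Let $\mathcal{V}_k^{[m]}$ be the row space of
$\bar{\mathbf{B}}_k^{[m]}$, which is the span of the possible channel vectors. Then
\emph{the sum-DoF is one if and only if the users can be numbered so that
$\mathcal{V}_1^{[m]}\supseteq\cdots\supseteq\mathcal{V}_K^{[m]}$ for every $m$.}
To see this, note that $\delta_{jk}$ is bounded if $\mathcal{V}_j\subseteq\mathcal{V}_k$, and equals
$\Lg P+O(1)$ otherwise. If the numbering exists, \eqref{eq:chain} gives the collapse. If not, some
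pair of users has both $\bar\delta_{jk}$ and $\bar\delta_{kj}$ at least $\Lg P-O(1)$, and
\eqref{eq:two_user} gives a sum-DoF of at least $1+1/M$.
\item \textbf{Feeding back a parameter:} Let $K=2$, $M=1$ and
$\mathbf{G}_k=(1,\vartheta_k,\ldots,\vartheta_k^{\Nt-1})$. Here
$\vartheta_k=\hat\vartheta_k+P^{-\alpha_k/2}\theta_k$, with $\hat\vartheta_1\neq\hat\vartheta_2$ fixed
and $\theta_k$ uniform on a box in $\F$. Expanding in powers of $\theta_k$ gives the form
\eqref{eq:csit}. The least singular value of $\bar{\mathbf{B}}_k$ has order
$P^{-(\Nt-1)\alpha_k/2}$. This order is attained on the coefficient vector of
$(z-\hat\vartheta_k)^{\Nt-1}$, which the other user receives at full strength. The sum-DoF is
therefore $1+\min\{1,(\Nt-1)\alpha_1,(\Nt-1)\alpha_2\}$. A parametric model can thus make feedback
more effective, but only through the covariance of the remaining error.
\end{enumerate}

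\subsection{Total Order and Separability}
Now take $\Nr=1$ and $\mathbf{B}_k^{[m]}=P^{-\alpha_k^{[m]}/2}\mathbf{I}_{\Nt}$, with
$\alpha_k^{[m]}\in[0,1]$. Let the $K$ estimates on each subchannel be linearly independent and not
depend on $P$. Write $\bm\alpha^{[m]}=(\alpha_k^{[m]})_k$ and
$\bm\alpha=(\alpha_k)_k=\frac1M\sum_m\bm\alpha^{[m]}$. The pattern is \emph{totally ordered} if one
numbering of the users makes every $\bm\alpha^{[m]}$ non-increasing. Following \cite{Joudeh2019}, set
\[
\mathcal{P}(\bm\alpha)\triangleq\Big\{\mathbf{d}\in\R_+^K:\
\sum_{k\in\mathcal{S}}d_k\leq1+\sum_{k\in\mathcal{S}}\alpha_k-\max_{k\in\mathcal{S}}\alpha_k
\ \text{ for all }\emptyset\neq\mathcal{S}\subseteq\langle K\rangle\Big\}.
\]

\begin{theorem}
\label{th:separability}
In this setting, $\mathcal{D}\subseteq\mathcal{P}(\bm\alpha)$ for all admissible laws. The channel is
separable if and only if the pattern is totally ordered, and in that case
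$\mathcal{D}=\mathcal{P}(\bm\alpha)$.
\end{theorem}

Under the bounded density assumption, this is \cite[Ths.~1 and 2]{Joudeh2019}. For unordered
patterns with $K\geq3$ we do not give a formula for $\mathcal{D}$. Theorem \ref{th:universality}
shows that it is the same for all admissible laws.

\section{An Entropy Inequality for Analytic Channels}
\label{sec:inequality}
The following lemma takes the place of the AIS bound.

\begin{lemma}
\label{lem:main}
Let the entries of the row vector $\phi=(\phi_1,\ldots,\phi_D)$ be $\F$-analytic and linearly
independent on a box $\Theta\subset\F^p$, and let $S$ have a density at most $f$ on $\Theta$.
There is a constant $C=C(\phi,\Theta,f)$ with the following property. If $X\in\F^D$ is independent
of $S$, $\E\|X\|^2\leq Q$, and $\lambda:\F^D\to\F$ is $\R$-linear, then
\begin{equation}
\label{eq:main}
h(\lambda X+Z)\leq h\big(\phi(S)X+Z\mid S\big)+C\,\Gamma(Q)+\kappa\ln(1+\|\lambda\|).
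\end{equation}
\end{lemma}

The idea is as follows. Draw a second input $X'$ that gives the same quantized output as $X$, and
let $2^R$ be roughly $\|X-X'\|$. The output then reveals the input to precision $2^R$. We show that
the output is also almost uniformly spread at all finer scales. No linear form can do better than
reveal the coarse part of the input and fill the remaining scales.

\subsection{Discretization and a Second Input}
By \eqref{eq:E2} we may assume $\|\lambda\|\leq1$. Put $J\triangleq\lceil\log_2(Q+16)\rceil$.
By \eqref{eq:E1}, it suffices to prove
\begin{equation}
\label{eq:discrete}
H([\lambda X]_0)\leq H(Y\mid S)+C(\ln J)^2,\qquad Y\triangleq[\phi(S)X]_0 .
\end{equation}
The event $\|X\|>2^J$ has probability $q\leq1/(Q+16)$. It contributes at most
$\ln2+q\Lg(1+Q/q)+C\leq C$ to the left side, while conditioning on whether it occurs can only
decrease $H(Y\mid S)$. We may therefore assume $\|X\|\leq2^J$. Rounding the real coordinates of $X$
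towards zero changes both entropies by at most $C$, so we may also assume that $X$ takes finitely
many values.

Given $(S,Y)$, draw $X'$ independently of $X$ and with the same conditional law. Then $(S,Y,X')$ has
the law of $(S,Y,X)$. In particular, \emph{each of $X$ and $X'$ is independent of $S$}, although the
pair need not be. Moreover, $Y=[\phi(S)X']_0$ and $|\phi(S)(X'-X)|\leq2$. Define
\[
R\triangleq\min\{j\in\mathbb{Z},\ j\geq0:\ \|X'-X\|\leq2^j\}\leq J+1,\qquad U_j\triangleq[X']_j .
\]
If $R=j$, then $U_j$ and $[X]_j$ differ by at most one in each real coordinate. We call such
indices \emph{neighbours}. Each index has $3^{\kappa D}$ neighbours.

\subsection{Monomial Windows}
For a unit vector $v\in\F^p$, let $c_k(s,v,x)$ be the $k$-th Taylor coefficient at $z=0$ of
$z\mapsto\phi(s+zv)x$, $z\in\F$. If $x\neq0$, the function $\phi(\cdot)x$ does not vanish identically
near any $s\in\Theta$, by analyticity and linear independence. Hence some $c_k(s,v,x)$ is nonzero,
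and it stays nonzero near $(s,x)$. By compactness of $\Theta\times\{\|x\|=1\}$, there are an integer
$d\geq1$, a finite set $\mathcal{W}$ of unit vectors and $c\in(0,1]$ such that
\begin{equation}
\label{eq:type}
\max_{v\in\mathcal{W},\ 0\leq k\leq d}|c_k(s,v,x)|\geq c\|x\|\qquad(s\in\Theta,\ x\in\F^D).
\end{equation}
Fix $\rho_0>0$ such that $\phi$ is analytic within distance $2\rho_0$ of $\Theta$. For $k\leq d$ and
$|z|\leq\rho_0$,
\begin{equation}
\label{eq:taylor}
|c_k|\leq C\|x\|,\qquad
\Big|\phi(s+zv)x-\sum_{k=0}^{d}c_kz^k\Big|\leq C\|x\|\,|z|^{d+1}.
\end{equation}
The next lemma says that, near a collision, the difference of the two outputs behaves like a single
monomial over long ranges of scales.

\begin{lemma}
\label{lem:windows}
There is a constant $C_0$ such that the following holds. Let $s\in\Theta$, $1\leq j\leq J+1$,
$2^{j-1}<\|x\|\leq2^j$ and $|\phi(s)x|\leq2$. Then there are at most $C_0\ln J$ intervals
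$[a,b]\subseteq[0,j]$ with integer endpoints $a<b$, disjoint interiors and total length at least
$j-C_0$. For each of them there are $v\in\mathcal{W}$, $k\in\langle d\rangle$ and an integer
$0\leq i\leq J+C_0$ with $2^{1-i}\leq\rho_0$ such that $c_k=c_k(s,v,x)$ satisfies
\begin{equation}
\label{eq:window}
2^b\leq|c_k|2^{-ik}\leq2^{b+d},\qquad
\big|\phi(s+zv)x-c_kz^k\big|\leq C_02^a\quad\text{for }|z|\leq2^{1-i}.
\end{equation}
\end{lemma}

We also need the fact that monomials with well-spread zeros cannot all take values in a small set.
Let $\mathcal{I}\triangleq[0,1)^\kappa\subset\F$.

\begin{lemma}
\label{lem:planar}
Let $k\in\langle d\rangle$, $0<\epsilon\leq1/2$ and $\eta>0$. Let $\nu$ be a measure on pairs
$(\sigma,\omega)\in\mathcal{I}\times\F$ with $1\leq|\omega|\leq2^d$, whose $\sigma$-marginal has density
at most $f$. Let $(\mathcal{A}_\tau)_{\tau\in\mathcal{I}}$ be a measurable family of subsets of $\F$,
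each covered by at most $\eta\epsilon^{-\kappa}$ balls of radius $C_1\epsilon$. Then
\[
\int_{\mathcal{I}}\nu\big\{(\sigma,\omega):\ \omega(\tau-\sigma)^k\in\mathcal{A}_\tau\big\}\,d\tau
\leq C\big(\eta^{1/d}\ln(1/\epsilon)\big)^{1/2},
\]
where $C$ depends only on $d$, $f$ and $C_1$.
\end{lemma}

These two lemmas are proved in Appendices \ref{app:windows} and \ref{app:planar}.

\subsection{Collisions Force the Output to Spread}
For $t\in\Theta$, $y\in\F$ and a value $u$ of $U_j$, define
\[
p_{j,a}(y\mid u,t)\triangleq\Prob\big([\phi(t)X']_a=[y]_a\mid U_j=u\big),\qquad
P_{j,a}\triangleq p_{j,a}\big(\phi(S)X'\mid U_j,S\big).
\]
The variables $P_{j,a}$ are at most one and non-decreasing in $a$. Our goal in this subsection is
\begin{equation}
\label{eq:spread}
\E[-\ln P_{R,0}]\geq(\kappa\ln2)\E R-C(\ln J)^2 .
\end{equation}

Fix a tuple $(j,a,b,v,k,i)$ in the ranges of Lemma \ref{lem:windows}. Set
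$\epsilon\triangleq2^{a-b}$ and $\eta\triangleq J^{-21d}$, and define the set of heavy outputs
\[
\mathcal{H}(u,t)\triangleq
\big\{y:\ p_{j,a}(y\mid u,t)>\eta^{-1}\epsilon^\kappa\,p_{j,b}(y\mid u,t)\big\}.
\]
We take it to be empty if $t\notin\Theta$ or $\Prob(U_j=u)=0$. It is a union of $a$-cells, and each
$b$-cell contains at most $\eta\epsilon^{-\kappa}$ of them. Let $\mathcal{E}$ be the event that $R=j$
and that \eqref{eq:window} holds for $(s,x)=(S,X'-X)$. Let $\mathcal{F}$ be the event that
$\phi(S)X'\in\mathcal{H}(U_j,S)$. We claim that
\begin{equation}
\label{eq:claim}
\Prob(\mathcal{E}\cap\mathcal{F})\leq CJ^{-5}.
\end{equation}

Partition $\F^p$ into \emph{tiles}
\[
\pi=\{t(\tau)\triangleq t_0+2^{-i}\tau v:\ \tau\in\mathcal{I}\},\qquad
t_0\in v^\perp+2^{-i}\mathbb{Z}^\kappa v ,
\]
where $\mathbb{Z}^\kappa$ is viewed as a subset of $\F$. We use only the tiles that meet $\Theta$.
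They lie within distance $\rho_0$ of $\Theta$. By Fubini's theorem, Lebesgue measure on their union
equals $d\tau\,d\pi$, where $d\pi$ is a measure on tiles of total mass at most $C$.
Let $w(x',\pi)$ be the measure of the set of $\tau\in\mathcal{I}$ for which
$\phi(t(\tau))x'\in\mathcal{H}([x']_j,t(\tau))$. Let $W\triangleq w(X',\pi_S)$, where $\pi_S$ is the tile
containing $S$.

First we use the independence of $S$ and $X'$. For every $\zeta>0$ and every value $x'$ of $X'$,
\begin{equation}
\label{eq:first}
\Prob(\mathcal{F},\ W\leq\zeta\mid X'=x')\leq f\int_{\{\pi:\ w(x',\pi)\leq\zeta\}}w(x',\pi)\,d\pi
\leq C\zeta .
\end{equation}

Next we use the independence of $S$ and $X$. Condition on $X=x$, write $S=t(\sigma)$ in its tile, and
put $\omega\triangleq2^{-ik-b}c_k(S,v,X'-X)$. The conditional density of $S$ is at most $f$. Hence the
conditional law of $(\pi_S,\sigma,\omega)$, restricted to $\mathcal{E}$, has the form
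$\nu_\pi(d\sigma,d\omega)\,d\pi$, where every $\nu_\pi$ satisfies the hypothesis of Lemma
\ref{lem:planar}. On $\mathcal{E}$, \eqref{eq:window} gives, for all $\tau\in\mathcal{I}$,
\[
\big|\phi(t(\tau))X'-\phi(t(\tau))x-2^b\omega(\tau-\sigma)^k\big|\leq C_02^a .
\]
Let $\mathcal{A}_\tau$ be the set of $y$ with $|y|\leq2^{2d}$ such that $\phi(t(\tau))x+2^by$ is within
$C_02^a$ of $\mathcal{H}(u,t(\tau))$ for some neighbour $u$ of $[x]_j$. This set depends only on
$(x,\pi,\tau)$. Only boundedly many indices $u$ and $b$-cells are involved, so it is covered by
$C\eta\epsilon^{-\kappa}$ balls of radius $C\epsilon$. On $\mathcal{E}$, every $\tau$ counted by $W$
satisfies $\omega(\tau-\sigma)^k\in\mathcal{A}_\tau$. Applying Lemma \ref{lem:planar} in each tile,
integrating over tiles and averaging over $x$, we obtain
\begin{equation}
\label{eq:second}
\E[W\mathbf{1}_{\mathcal{E}}]\leq C(\eta^{1/d}J)^{1/2}=CJ^{-10}.
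\end{equation}
By \eqref{eq:first}, \eqref{eq:second} and Markov's inequality,
$\Prob(\mathcal{E}\cap\mathcal{F})\leq C\zeta+C\zeta^{-1}J^{-10}$. The choice $\zeta=J^{-5}$ proves
\eqref{eq:claim}.

There are at most $CJ^4$ tuples. So, with probability at least $1-C/J$, none of the events
$\mathcal{E}\cap\mathcal{F}$ occurs. In that case, if $R\geq1$, each interval $[a,b]$ that Lemma
\ref{lem:windows} provides for $(S,X'-X)$ satisfies
\[
\ln P_{R,b}-\ln P_{R,a}\geq\kappa(b-a)\ln2-21d\ln J .
\]
Summing over these intervals and using monotonicity gives
$-\ln P_{R,0}\geq\kappa R\ln2-C(\ln J)^2$. This bound is trivial if $R=0$. On the remaining event, of
probability at most $C/J$, we have $-\ln P_{R,0}\geq0$ and $R\leq J+1$. This proves \eqref{eq:spread}.

\subsection{Combining the Scales}
Let $q_j(u)\triangleq\Prob(U_j=u)$ and $\mu_j(u)\triangleq\Prob(U_j=u\mid S,Y)$. Let $p(Y\mid S)$ be the
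conditional probability of the observed output. As $U_j$ is independent of $S$, Bayes' rule gives
$p(Y\mid S)\,\mu_j(U_j)=q_j(U_j)\,P_{j,0}$ almost surely for each $j$. We may therefore substitute
$j=R$ and take expectations of logarithms:
\begin{equation}
\label{eq:bayes}
H(Y\mid S)=\E[-\ln q_R(U_R)]+\E[-\ln P_{R,0}]-\E[-\ln\mu_R(U_R)].
\end{equation}
Since $q_j(u)/(J+2)$ is a probability mass function on pairs $(j,u)$, the first term is at least
$H(R,U_R)-\ln(J+2)$. For the last term, recall that $[X]_j$ and $U_j$ are conditionally independent
given $(S,Y)$, both with law $\mu_j$, and that they are neighbours when $R=j$. Thus
\[
\E\Big[\frac1{\mu_R(U_R)}\,\Big|\,S,Y\Big]
\leq\sum_{j=0}^{J+1}\sum_{u}\ \sum_{u'\text{ neighbour of }u}\mu_j(u')=(J+2)\,3^{\kappa D}.
\]
By Jensen's inequality, $\E[-\ln\mu_R(U_R)]\leq C\ln J$. Inserting these bounds and
\eqref{eq:spread} in \eqref{eq:bayes} yields
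\[
H(Y\mid S)\geq H(R,U_R)+(\kappa\ln2)\E R-C(\ln J)^2 .
\]
On the other hand, $(R,U_R)$ confines $\lambda X'$ to a set of diameter $C2^R$, so
\[
H([\lambda X]_0)=H([\lambda X']_0)\leq H(R,U_R)+(\kappa\ln2)\E R+C .
\]
The last two inequalities give \eqref{eq:discrete} and complete the proof of Lemma \ref{lem:main}.

\section{Proof of Universality}
\label{sec:universality}
\subsection{Replacing One Rank-One Term}
\begin{lemma}
\label{lem:replace}
Let $\psi$ be a row vector in $\F^D$ with an analytic law, or a regular gain (with $D=1$). Let
$\mathbf{b}\in\F^N$ be a unit vector and let $\lambda:\F^D\to\F$ be $\R$-linear. Suppose that
$(T,V,X)$ is independent of $\psi$, where $V\in\F^N$, $X\in\F^D$ and $\E\|V\|^2+\E\|X\|^2\leq Q$. Then
\[
h(V+\mathbf{b}\,\lambda X+Z\mid T)\leq h(V+\mathbf{b}\,\psi X+Z\mid T,\psi)
+C\,\Gamma(Q)+\kappa\ln(1+\|\lambda\|).
\]
\end{lemma}
\begin{proof}
We first check that \eqref{eq:main} holds with $(1,\psi)$ in place of $\phi(S)$. For an analytic law
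this is Lemma \ref{lem:main}. For a regular gain, condition on whether $|\psi|\leq1$. If so, use
Lemma \ref{lem:main} with $\phi(s)=(1,s)$. If not, \eqref{eq:E2} shows that replacing $(1,\psi)$ by
$(1/\psi,1)$ does not increase the output entropy. The variable $1/\psi$ has a bounded density on
the unit ball, so Lemma \ref{lem:main} applies with $\phi(s)=(s,1)$.

Now rotate $\mathbf{b}$ to the first coordinate vector. The last $N-1$ output coordinates are the same
on both sides and, jointly with $(T,V,X)$, are independent of $\psi$. By the chain rule it suffices
to compare the first coordinates given the others and $T$. Apply \eqref{eq:main} to the conditional
law of $(V_1,X)$ and to the map $(V_1,X)\mapsto V_1+\lambda X$, whose norm is at most
$1+\|\lambda\|$. Then average, using the concavity of $\Gamma$.
\end{proof}

\subsection{Replacing the Whole Error}
\begin{lemma}
\label{lem:rich}
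Let $\Phi$ have an admissible law. For every $\Lambda\in\F^{\Nr\times D}$ and every pair $(V,X)$
independent of $\Phi$ with $\E\|V\|^2+\E\|X\|^2\leq Q$,
\begin{equation}
\label{eq:rich}
h(V+\Lambda X+Z)\leq h(V+\Phi X+Z\mid\Phi)+C\,\Gamma(Q)+C\ln(1+\|\Lambda\|).
\end{equation}
\end{lemma}
\begin{proof}
For an analytic law this is Lemma \ref{lem:replace}. For the Rayleigh law, use Lemma
\ref{lem:replace} to replace the entries of $\Phi$ by those of $\Lambda$ one at a time, with $T$
consisting of the other remaining random entries. All second moments that occur are at most
$C(1+\|\Lambda\|^2)Q$, and \eqref{eq:rich} follows from $\Gamma(cQ)\leq\Gamma(Q)+\ln c$.

Consider an $L$-path law with $L\geq2\Nr$. In \eqref{eq:rich} we may condition on all path
parameters, since the law of the output depends on them only through $\Phi$. Fix the receive
vectors and put
\[
\Delta\triangleq\big|\det[\mathbf{b}_1\cdots\mathbf{b}_{\Nr}]\,
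\det[\mathbf{b}_{\Nr+1}\cdots\mathbf{b}_{2\Nr}]\big|\in(0,1].
\]

\emph{A real basis.} For $z_1,\ldots,z_{2\Nr}$ on the unit circle, consider the complex
$2\Nr\times2\Nr$ matrix whose $l$-th column stacks $z_l\mathbf{b}_l$ above its conjugate. Its
determinant is a trigonometric polynomial in the $z_l$. By Laplace expansion, the coefficient of
$z_1\cdots z_{\Nr}\bar z_{\Nr+1}\cdots\bar z_{2\Nr}$ has modulus $\Delta$. We can therefore choose the
$z_l$ so that the determinant has modulus at least $\Delta$. The unit vectors
$\mathbf{e}_l\triangleq z_l\mathbf{b}_l$ then form a basis of $\C^{\Nr}$ over $\R$, with real
determinant of modulus at least $2^{-\Nr}\Delta$. Hence
\begin{equation}
\label{eq:basis}
\Lambda x=\sum_{l=1}^{2\Nr}\mathbf{e}_l\,\lambda_lx
\end{equation}
for $\R$-linear maps $\lambda_l:\C^D\to\R$ with $\|\lambda_l\|\leq C\|\Lambda\|/\Delta$.

\emph{Using the gains.} Let $\chi_1,\ldots,\chi_{2\Nr}$ be new independent phases, uniform on
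$[0,2\pi]$. Condition on all angles and phases. For each $l$ in turn, apply Lemma \ref{lem:replace}
over $\C$, given the other remaining gains. Take $\psi=\beta_l$, the direction $\mathbf{b}_l$, and
the scalar input $\mathbf{a}(\theta_l)X$. Use the map $u\mapsto z_l\re(e^{\ii\chi_l}u)$ if
$l\leq2\Nr$, and the zero map otherwise. This gives
\begin{equation}
\label{eq:stage}
h\Big(V+\sum_{l=1}^{2\Nr}\mathbf{e}_l\re\big(e^{\ii\chi_l}\mathbf{a}(\theta_l)X\big)+Z
\,\Big|\,\bm\theta,\bm\chi\Big)
\leq h(V+\Phi X+Z\mid\bm\theta,\bm\beta)+C\,\Gamma(Q).
\end{equation}

\emph{Using the angles.} Regard $x\mapsto\re(e^{\ii\chi}\mathbf{a}(\theta)x)$ as a real row vector
$\psi(\chi,\theta)$ acting on $\R^{2D}$. It is real-analytic in $(\chi,\theta)$. Suppose that
$c'+\psi(\chi,\theta)x$ vanishes identically for some $c'\in\R$. Averaging over $\chi$ gives $c'=0$.
Then $\mathbf{a}(\theta)x$ vanishes identically, so $x=0$. Thus the vectors $\psi(\chi_l,\theta_l)$ are
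independent and have analytic laws over $\R$. Apply Lemma \ref{lem:replace} over $\R$, in
$\R^{2\Nr}$, to replace them one at a time by the $\lambda_l$. By \eqref{eq:basis},
$h(V+\Lambda X+Z)$ exceeds the left side of \eqref{eq:stage} by at most
$C\,\Gamma(Q)+C\ln(1+\|\Lambda\|/\Delta)$. The constants do not depend on the receive vectors, and
$\E\ln(1/\Delta)<\infty$. Averaging over the receive vectors proves \eqref{eq:rich}.
\end{proof}

\subsection{From Channel Uses to Codes}
The next step is a standard telescoping argument, a form of the Csisz\'ar sum identity
\cite{ElGamal2011}. We index the $nM$ pairs $(m,t)$ by a single index $r$.

\begin{lemma}
\label{lem:block}
Let the matrices $\mathbf{G}_r,\mathbf{G}'_r$ be mutually independent, and independent of
$(T,(\mathbf{x}_r)_r)$. Suppose that for each $r$ there is a concave function $e_r$ such that
\[
h(\mathbf{G}'_r\mathbf{x}+Z\mid\mathbf{G}'_r)\leq h(\mathbf{G}_r\mathbf{x}+Z\mid\mathbf{G}_r)
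+e_r(\E\|\mathbf{x}\|^2)
\]
for every independent input $\mathbf{x}$ of finite power. Then
\[
h\big((\mathbf{G}'_r\mathbf{x}_r+Z_r)_r\mid T,\mathbf{G}'\big)
\leq h\big((\mathbf{G}_r\mathbf{x}_r+Z_r)_r\mid T,\mathbf{G}\big)+\sum_re_r(\E\|\mathbf{x}_r\|^2).
\]
\end{lemma}
\begin{proof}
Change $\mathbf{G}_r$ to $\mathbf{G}'_r$ at one position at a time. At step $r$, condition on $T$ and
on the outputs and matrices at all other positions. These variables, together with $\mathbf{x}_r$,
are independent of $(\mathbf{G}_r,\mathbf{G}'_r,Z_r)$. The hypothesis therefore applies to the
conditional law of $\mathbf{x}_r$. By the chain rule and Jensen's inequality, the joint entropy rises
by at most $e_r(\E\|\mathbf{x}_r\|^2)$.
\end{proof}

Each side of the conclusion involves only one of the two sequences, so independence between
$\mathbf{G}$ and $\mathbf{G}'$ can always be arranged.

\begin{proof}[Proof of Theorem \ref{th:universality}]
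Take a sequence of codes achieving $(R_k)_k$ on the first channel, with messages $W_k$. Apply Lemma
\ref{lem:rich} with $V=\hat{\mathbf{G}}\mathbf{x}$, $X=\mathbf{B}\mathbf{x}$ and $\Lambda=\Phi'$, and
average over $\Phi'$. Since admissible laws have finite second moments, this gives the hypothesis of
Lemma \ref{lem:block} with $e_r(Q)=C\,\Gamma(2P^{2c_0}Q)$. By the power constraint and concavity,
\[
\sum_re_r(\E\|\mathbf{x}_r\|^2)\leq CnM\,\Gamma(2P^{2c_0+1})\leq Cn(\ln\ln P)^2 .
\]
The same holds with the channels exchanged. Take $T$ constant and then $T=W_k$. We find that
$h(Y_k\mid\mathbf{G}_k)$ and $h(Y_k\mid W_k,\mathbf{G}_k)$, where $Y_k$ and $\mathbf{G}_k$ now denote
whole blocks, each change by at most $Cn(\ln\ln P)^2$ when the code is used on the second channel.
By \eqref{eq:E2}, halving the codewords changes them by at most a further $Cn$. For the halved code
on the second channel, Fano's inequality on the first channel now gives
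\begin{equation}
\label{eq:transfer}
I(W_k;Y'_k\mid\mathbf{G}'_k)\geq nR_k-o(n)-Cn(\ln\ln P)^2 .
\end{equation}

Regard one block as one use of a memoryless channel with inputs $W_1,\ldots,W_K$. Give the users
independent random outer codes with i.i.d.\ uniform symbols, and let each user decode only its own.
The average error probability tends to zero at all rates below the mutual informations in
\eqref{eq:transfer}, and the average power is at most $P/4$. By Markov's inequality, some choice of
outer codes has both power at most $P$ and vanishing error probability. Letting $n\to\infty$ proves
the theorem.
\end{proof}

\begin{remark}
The inner encoder is only rescaled, and each outer code acts on a single message. The same proof
therefore applies to interference channels. It also applies if the matrices
$\hat{\mathbf{G}},\mathbf{B}$ form an i.i.d.\ sequence that is known everywhere and independent of
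the errors, by including that sequence in $T$.
\end{remark}

\section{Necessity of $2\Nr$ Paths for Universality}
\label{sec:threshold}
In this section we prove Theorem \ref{th:threshold}. Suppose first that $\Phi$ is admissible. With all
entropies conditioned on the channel, Fano's inequality gives
\[
n(R_1+R_2)\leq h(Y_2)+\big[h(Y_1\mid W_2)-h(Y_2\mid W_2)\big]-h(Y_1\mid W_1,W_2)+o(n).
\]
The first term is at most $n\Nr\ln P+Cn$, and $h(Y_1\mid W_1,W_2)$ is at least the noise entropy.
Lemma \ref{lem:rich} with $V=0$ and $\Lambda=\mathbf{G}_1$, followed by Lemma \ref{lem:block}, bounds
the bracket by $Cn(\ln\ln P)^2$. Hence $d_1+d_2\leq\Nr$, and serving user 1 alone attains this value.

Now let $L<2\Nr$. Take independent isotropic Gaussian vectors $\mathbf{u}\in\C^{\Nr}$ and
$\mathbf{w}\in\C^{\Nt-\Nr}$, each of total power $P/3$, for users 1 and 2 respectively. Send
$\mathbf{x}=\mathbf{x}_1+\mathbf{x}_2$, where
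\[
\mathbf{x}_1=(u_1,\ldots,u_{\Nr},0,\ldots,0,\bar u_{\Nr},\ldots,\bar u_1)^{\mathsf{T}},\qquad
\mathbf{x}_2=(0,\ldots,0,\mathbf{w}^{\mathsf{T}})^{\mathsf{T}} .
\]
User 1 receives $\mathbf{u}$ without interference and obtains $\Nr$ DoF. Because $\mathbf{x}_1$ is
conjugate symmetric, $e^{-\ii(\Nt-1)\theta/2}\mathbf{a}(\theta)\mathbf{x}_1$ is real for every $\theta$.
For each channel realization, the interference $\Phi\mathbf{x}_1$ thus lies in a real subspace of
dimension at most $L$.

Put $L'\triangleq\min\{L,\Nr\}$. Almost surely $\mathbf{b}_1,\ldots,\mathbf{b}_{L'}$ are linearly
independent. So are the restrictions of $\mathbf{a}(\theta_1),\ldots,\mathbf{a}(\theta_{L'})$ to the
last $\Nt-\Nr\geq L'$ coordinates, by the Vandermonde determinant. Some $L'\times L'$ minor of the map
$\mathbf{w}\mapsto\Phi\mathbf{x}_2$ is then a nonzero polynomial in the gains, so this map has rank
$L'$ almost surely. For almost every fixed $\Phi$, it follows that
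\[
I(\mathbf{w};Y_2)\geq h(\Phi\mathbf{x}_2+Z)-h(\Phi\mathbf{x}_1+Z)\geq(L'-L/2)\ln P-O(1).
\]
Mutual information is non-negative, so Fatou's lemma allows us to average over $\Phi$. User 2
obtains at least $L'-L/2>0$ DoF by treating interference as noise. This proves \eqref{eq:pair}.

\section{Proofs for Single-Antenna Users}
\label{sec:miso}
Throughout this section $\Nr=1$. We suppress the subchannel index and write
$\Gamma_P(Q)\triangleq\Gamma(2P^{2c_0}Q)$.

\subsection{Comparing Two Users}
\begin{lemma}
\label{lem:compare}
Let $\mathbf{x}$ be independent of the channels, with $\E\|\mathbf{x}\|^2=Q$. For all users $j,k$ and
every row vector $\bm\mu$ with $\|\bm\mu\|\leq1$,
\begin{align}
\label{eq:dominate}
h(\bm\mu\bar{\mathbf{B}}_k\mathbf{x}+Z)&\leq h(\mathbf{G}_k\mathbf{x}+Z\mid\mathbf{G}_k)+C\,\Gamma_P(Q),\\
\label{eq:compare}
h(\mathbf{G}_j\mathbf{x}+Z\mid\mathbf{G}_j)&\leq h(\mathbf{G}_k\mathbf{x}+Z\mid\mathbf{G}_k)
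+\delta_{jk}+\Lg(1+Q/P)+C\,\Gamma_P(Q).
\end{align}
\end{lemma}
\begin{proof}
Write $\bm\mu=(\mu_0,\bm\mu_1)$, and let $\beta$ be uniform on $\mathcal{I}$. Apply Lemma
\ref{lem:main} with $\phi(s)=(1,s)$ to the input
$(\hat{\mathbf{G}}_k\mathbf{x},\bm\mu_1\mathbf{B}_k\mathbf{x})$. It bounds the left side of
\eqref{eq:dominate} by
$h(\hat{\mathbf{G}}_k\mathbf{x}+\beta\bm\mu_1\mathbf{B}_k\mathbf{x}+Z\mid\beta)+C\,\Gamma_P(Q)$.
Lemma \ref{lem:rich} with $\Lambda=\beta\bm\mu_1$ then gives \eqref{eq:dominate}.

For \eqref{eq:compare}, put $\mathbf{A}_k\triangleq\mathbf{I}+P\bar{\mathbf{B}}_k^\Hm\bar{\mathbf{B}}_k$.
Any row vector $\mathbf{g}$ can be written as $\mathbf{g}=\mathbf{g}_0+\mathbf{g}_1\bar{\mathbf{B}}_k$, where
\[
\mathbf{g}_0=\mathbf{g}\mathbf{A}_k^{-1},\qquad
\mathbf{g}_1=P\,\mathbf{g}\mathbf{A}_k^{-1}\bar{\mathbf{B}}_k^\Hm,\qquad
P\|\mathbf{g}_0\|^2+\|\mathbf{g}_1\|^2=P\,\mathbf{g}\mathbf{A}_k^{-1}\mathbf{g}^\Hm\triangleq\xi(\mathbf{g}).
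\]
Divide $\mathbf{g}$ by $(1+\xi(\mathbf{g}))^{1/2}$ using \eqref{eq:E2}, remove the term in $\mathbf{g}_0$
using \eqref{eq:E3}, and apply \eqref{eq:dominate}. The result is
\[
h(\mathbf{g}\mathbf{x}+Z)\leq h(\mathbf{G}_k\mathbf{x}+Z\mid\mathbf{G}_k)
+\Lg(1+\xi(\mathbf{g}))+\Lg(1+Q/P)+C\,\Gamma_P(Q).
\]
Now average over $\mathbf{g}$ distributed as $\mathbf{G}_j=(1,\Phi_j)\bar{\mathbf{B}}_j$. We have
$\E\xi(\mathbf{G}_j)\leq C\tr(\mathbf{A}_k^{-1}\mathbf{A}_j)$. The largest eigenvalue of
$\mathbf{A}_k^{-1}\mathbf{A}_j$ is the maximum of the ratio in \eqref{eq:defs} over unit vectors.
Jensen's inequality therefore gives $\E\Lg(1+\xi(\mathbf{G}_j))\leq\delta_{jk}+C$.
\end{proof}

\subsection{Proof of Theorem \ref{th:rates}}
Renumber the listed users as $1,\ldots,s$, and condition all entropies on the channels. Adding the
Fano bounds $nR_i\leq I(W_i;Y_i\mid W_1,\ldots,W_{i-1})+o(n)$ gives
\[
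n\sum_{i=1}^sR_i\leq h(Y_1)+\sum_{i=2}^s
\big[h(Y_i\mid W_1,\ldots,W_{i-1})-h(Y_{i-1}\mid W_1,\ldots,W_{i-1})\big]+Cn .
\]
The Gaussian entropy bound gives $h(Y_1)\leq n\bar\gamma_1+Cn$. By \eqref{eq:compare}, Lemma
\ref{lem:block} and the power constraint, the $i$-th bracket is at most
$n\bar\delta_{i,i-1}+Cn(\ln\ln P)^2$. This proves \eqref{eq:chain}, and with it the converse for
\eqref{eq:two_user}.

For achievability, let $\{j,k\}=\{1,2\}$. On each subchannel, take a maximizer $\mathbf{v}$ for
$\delta_{kj}$ and set $\mathbf{v}_k\triangleq\mathbf{v}/(1+P\|\bar{\mathbf{B}}_j\mathbf{v}\|^2)^{1/2}$. Then
\[
P\|\bar{\mathbf{B}}_j\mathbf{v}_k\|^2\leq1,\qquad
\Lg\big(1+P\|\bar{\mathbf{B}}_k\mathbf{v}_k\|^2\big)\geq\delta_{kj}.
\]
Send $\mathbf{x}=\mathbf{s}_0+\mathbf{v}_1s_1+\mathbf{v}_2s_2$. The signals $\mathbf{s}_0,s_1,s_2$ are
Gaussian of power $P/3$, independent of each other and across subchannels, and $\mathbf{s}_0$ is
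isotropic. The unintended private signal has bounded average received power, so
$h(Y_k\mid\mathbf{s}_0,s_k,\mathbf{G}_k)\leq C$. Apply \eqref{eq:dominate} to the inputs
$\mathbf{v}_ks_k$ and $\mathbf{s}_0$, each time with the $\bm\mu$ that maximizes the output variance.
Since adding an independent signal cannot decrease entropy, we get
\[
I(s_k;Y_k\mid\mathbf{s}_0,\mathbf{G}_k)\geq\delta_{kj}-C(\ln\ln P)^2,\qquad
I(\mathbf{s}_0,s_k;Y_k\mid\mathbf{G}_k)\geq\gamma_k-C(\ln\ln P)^2 .
\]
Use superposition coding across the subchannels, with each user jointly decoding the common
message and its own private message \cite{ElGamal2011}. After each rate is reduced by
$C(\ln\ln P)^2$, or to zero, this achieves all common and private rates with
\[
R_k^{(\mathrm{p})}\leq\bar\delta_{kj},\qquad R^{(\mathrm{c})}+R_k^{(\mathrm{p})}\leq\bar\gamma_k .
\]
Given a point of \eqref{eq:two_user}, choose $R_k^{(\mathrm{p})}=\min\{R_k,\bar\delta_{kj}\}$ and place
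the rest of both messages in the common message. Then
$R^{(\mathrm{c})}+R_k^{(\mathrm{p})}=R_k+(R_j-\bar\delta_{jk})^+\leq\bar\gamma_k$, as required.

\subsection{Proof of Theorem \ref{th:separability}}
On subchannel $m$ we have $\gamma_k=\Lg P+O(1)$ and $\delta_{jk}=\alpha_k^{[m]}\Lg P+O(1)$ for
$j\neq k$. The upper bound on $\delta_{jk}$ follows from
$\|\bar{\mathbf{B}}_k\mathbf{v}\|^2\geq P^{-\alpha_k^{[m]}}\|\mathbf{v}\|^2$, and a zero-forcing beam
attains it. List the users of any set $\mathcal{S}$ with the largest $\alpha_k$ last. Then
\eqref{eq:chain} gives $\mathcal{D}\subseteq\mathcal{P}(\bm\alpha)$. In the same way,
$\mathcal{D}^{[m]}\subseteq\mathcal{P}(\bm\alpha^{[m]})$.

We use two facts about polyhedra from \cite[Lem.~2 and Sec.~5.2]{Joudeh2019}. First, for every
$\bm\alpha\in[0,1]^K$, a vector $\mathbf{d}\geq0$ lies in $\mathcal{P}(\bm\alpha)$ if and only if, for
some $a\in[0,1]$,
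\begin{equation}
\label{eq:rs}
\sum_k\big(d_k-\min\{a,\alpha_k\}\big)^+\leq1-a .
\end{equation}
Second, $\mathcal{P}(\bm\alpha)=\frac1M\bigoplus_m\mathcal{P}(\bm\alpha^{[m]})$ under total order.

On subchannel $m$, send an isotropic Gaussian common signal of power $P/2$. Add Gaussian private
signals of power $P^a/(2K)$ on beams that are zero-forcing for the estimates. By \eqref{eq:dominate}
and the Gaussian entropy bound, the output entropy of user $k$ has pre-log $1$, and pre-log $a$
given the common signal. Given also its own private signal, the pre-log is at most
$(a-\alpha_k^{[m]})^+$. So the common message carries $1-a$ DoF, and the private message of user $k$
carries $\min\{a,\alpha_k^{[m]}\}$. By \eqref{eq:rs}, $\mathcal{D}^{[m]}=\mathcal{P}(\bm\alpha^{[m]})$.
Under total order, separate coding thus achieves $\mathcal{P}(\bm\alpha)$.

If the pattern is not totally ordered, some users $j,k$ have $\alpha_j^{[m]}-\alpha_k^{[m]}$ positive
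on one subchannel and negative on another. Separate coding then limits $d_j+d_k$ to
\[
1+\frac1M\sum_m\min\{\alpha_j^{[m]},\alpha_k^{[m]}\}<1+\min\{\alpha_j,\alpha_k\}.
\]
The right side is achievable by \eqref{eq:two_user}, so the channel is not separable.

\section{Conclusion}
The DoF limits of broadcast channels with partial CSIT do not require errors of full dimension.
One analytic parameter, or two unresolved paths per receive antenna, gives the capacity region of
Gaussian errors to within $O((\log\log P)^2)$ bits. Fewer paths can give strictly more DoF.
For single-antenna users, this yields the two-user capacity region within the same gap, an exact
condition for the collapse of the DoF, and the total order criterion for separability.
The proof changes one output direction at a time. It therefore does not cover a path parameter
shared by several subchannels or time slots, which would require an inequality for vector outputs.

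\appendix
\section{Proof of Lemma \ref{lem:windows}}
\label{app:windows}
If $c\|x\|\leq2$, then $j$ is bounded and the empty family suffices. Otherwise, since
$|\phi(s)x|\leq2$, \eqref{eq:type} provides $v\in\mathcal{W}$ and $k^*\in\langle d\rangle$ with
$|c_{k^*}|\geq c\|x\|$. Fix this $v$. For real $y\geq0$, define
\[
\ell_0(y)\triangleq0,\qquad
\ell_k(y)\triangleq\log_2|c_k|-ky\quad(k\in\langle d\rangle),\qquad
\ell_{d+1}(y)\triangleq j-(d+1)y,
\]
omitting any $k\in\langle d\rangle$ with $c_k=0$. Let $\ell$ be the maximum of these functions. It is
continuous, strictly decreasing while positive, and zero for $y\geq j+C$. Also $\ell(0)\leq j+C$ by
\eqref{eq:taylor}. For $y>y_0\triangleq\log_2(2/c)$ we have $\ell_{d+1}(y)<\ell_{k^*}(y)$, and
$\ell(y_0)\geq j-(d+1)y_0$.

For $k\in\langle d\rangle$, the set $\mathcal{Y}_k\triangleq\{y\geq0:\ell(y)=\ell_k(y)\}$ is empty or a
compact interval in $[0,j+C]$. By the preceding paragraph, the intervals $\ell(\mathcal{Y}_k)$ lie in
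$[0,j+C]$, have disjoint interiors, and have total length at least $j-C$. It suffices to cover each
of them, except for a bounded length, by $O(\ln J)$ intervals of the required kind with disjoint
interiors.

Fix $k$ and write $\ell(\mathcal{Y}_k)=[u,u']$. Let $b\in[u,u']$ be an integer with
\[
g\triangleq\min\{b-u,\ u'-b\}\geq C_2,
\]
where $C_2\geq2d$ is a large constant. Choose an integer $i$ with $b\leq\ell_k(i)\leq b+d$. This is the
first condition in \eqref{eq:window}. The point $i$ lies in $\mathcal{Y}_k$, at distance at least
$(g-d)/d\geq g/(2d)$ from both ends. For $C_2$ large we also have $b\leq j$ and $2^{1-i}\leq\rho_0$.

For $k'\neq k$, the affine function $\ell_k-\ell_{k'}$ is non-negative on $\mathcal{Y}_k$ and has a
nonzero integer slope. Hence $\ell_{k'}(i)\leq\ell_k(i)-g/(2d)$. By \eqref{eq:taylor} and
$|\phi(s)x|\leq2$, it follows that
\[
\big|\phi(s+zv)x-c_kz^k\big|\leq C\sum_{k'\neq k}2^{\ell_{k'}(i)}\leq C\,2^{b-g/(2d)}
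\qquad(|z|\leq2^{1-i}).
\]
So \eqref{eq:window} holds with $a\triangleq b-\lfloor g/(2d)\rfloor$, and
$g/(4d)\leq b-a\leq g/2$.

Start from $b=\lfloor u'-C_2\rfloor$, and replace $b$ by $a$ as long as $b-u\geq C_2$. While $b$ is in
the upper half of $[u,u']$, each step multiplies $u'-b$ by at least $1+1/(4d)$. In the lower half,
each step multiplies $b-u$ by at most $1-1/(4d)$. The process therefore stops after $O(\ln J)$ steps,
and it leaves a length of at most $2C_2+1$ uncovered. \qed

\section{Proof of Lemma \ref{lem:planar}}
\label{app:planar}
The integral is at most $f$, so we may assume $\eta\leq1$. Choose a measurable root
$\xi=\xi(\omega)\in\F$ with $\xi^k=\pm\omega$. Then $1\leq|\xi|\leq2^d$. Put
$y_\tau\triangleq\xi(\tau-\sigma)$, so that $|y_\tau|\leq2^{d+1}$. On the set in question,
$y_\tau^k\in\mathcal{A}_\tau\cup(-\mathcal{A}_\tau)$.

Divide $\F$ into grid cubes of side $\epsilon$. Call a cube \emph{relevant} for $\tau$ if it contains
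a point $y$ with $|y|\leq2^{d+1}$ and $y^k\in\mathcal{A}_\tau\cup(-\mathcal{A}_\tau)$. The map
$y\mapsto y^k$ is Lipschitz on bounded sets. It therefore sends all relevant cubes into the
$C\epsilon$-neighbourhood of $\mathcal{A}_\tau\cup(-\mathcal{A}_\tau)$, which has measure at most
$C\eta$. The image of Lebesgue measure under this map has density at most $C|z|^{\kappa(1/k-1)}$ at
$z$. So a set of measure $C\eta$ has a preimage of measure at most $C\eta^{1/k}\leq C\eta^{1/d}$.
Hence at most $C\eta^{1/d}\epsilon^{-\kappa}$ cubes are relevant.

Apply the Cauchy--Schwarz inequality first over the relevant cubes and then in $\tau$. The square of
the integral in the lemma is at most
\begin{equation}
\label{eq:cs}
C\eta^{1/d}\epsilon^{-\kappa}\iint
\big|\{\tau\in\mathcal{I}:\ |\xi(\tau-\sigma)-\xi'(\tau-\sigma')|\leq2\epsilon\}\big|
\,d\nu(\sigma,\omega)\,d\nu(\sigma',\omega').
\end{equation}
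The affine function of $\tau$ in \eqref{eq:cs} has modulus at least $|\sigma-\sigma'|$ at
$\tau=\sigma$. If $|\sigma-\sigma'|\geq4\epsilon$ and the set of $\tau$ is nonempty, its slope must
therefore have modulus at least $|\sigma-\sigma'|/4$. In all cases the set has measure at most
$C\min\{1,(\epsilon/|\sigma-\sigma'|)^\kappa\}$. Both marginals have density at most $f$, so the double
integral is at most $C\epsilon^\kappa\ln(1/\epsilon)$. Substituting this in \eqref{eq:cs} proves the
lemma. \qed

\end{document}
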